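# Hard-edge universality for sample covariance matrices with dependent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirtz and Guhr computed the law of the smallest eigenvalue of a correlated Gaussian Wishart matrix. We prove that, for nearly square matrices, this law is universal. It holds asymptotically, uniformly over all population covariances, for real or complex data satisfying three weak moment bounds. The coordinates need not be independent in any basis. The result covers all log-concave distributions, all vectors with concentrated quadratic forms, sparse vectors, random tensors, and Pearson correlation matrices. We also prove the Tao–Vu theorem on the smallest singular values of real i.i.d. matrices assuming only finite variance.

## 1. Results

Wirtz and Guhr [1] studied the smallest eigenvalue in order to understand empirical correlation matrices. Their method needs Gaussian data. Empirical data are usually neither Gaussian nor linear images of independent variables. We show that the Gaussian laws apply to a very large class of such data.

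Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$), and put $\langle a,b\rangle=\operatorname{Re}a^*b$. For each $p$, let $x$ be a random vector in $\mathbb F^p$ with $\mathbb E xx^*=I$. If $\mathbb F=\mathbb C$, assume that $e^{i\varphi}x$ has the law of $x$ for all $\varphi$. (Multiplying $x$ by an independent uniform phase does not change $xx^*$.)

**Hypothesis (H).** There are $\delta\in(0,1)$ and constants $C_q$ such that, for all $p$, all $q\ge1$, all unit vectors $a$ and all symmetric real-linear operators $A$:

- (H1) $\big\||x|^2/p-1\big\|_{L^q}\le C_q\,p^{-\delta}$;
- (H2) $\|\langle a,x\rangle^2\|_{L^q}\le C_q\,p^{1-\delta}$;
- (H3) $\operatorname{Var}\langle x,Ax\rangle\le C_1\,p^{1-\delta}\|A\|_{\rm HS}^2$.

With $\delta=0$ these bounds are automatic whenever $|x|^2\le Cp$. So (H) asks only for some power saving over trivial bounds.

Fix an integer $\nu\ge0$ and put $n=p+\nu$. Let $x_1,\dots,x_n$ be independent copies of $x$, and let $L$ be any deterministic invertible $p\times p$ matrix. Set
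$$W=\sum_{i=1}^n x_ix_i^*,\qquad S=LWL^*,\qquad \Sigma=LL^*,\qquad \tau=\operatorname{tr}\Sigma^{-1}.$$
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $S$, and $b_1(p)\ge b_2(p)\ge\cdots$ those of $\Sigma^{-1}/\tau$. Let $E_\Sigma(t)$ be the value of $\mathbb P(\lambda_1>t)$ for standard Gaussian $x$. This is the gap probability of [1].

**Theorem 1.** Assume (H), and let $p\to\infty$.

1. We have
$$\sup_{L}\ \sup_{t\ge0}\ \big|\mathbb P(\lambda_1>t)-E_\Sigma(t)\big|\to0 .$$
2. Suppose $b_i(p)\to b_i$ for every $i$. For each fixed $m$, the vector $\big((\tau\lambda_1)^{-1},\dots,(\tau\lambda_m)^{-1}\big)$ converges in law. The limit depends only on $\beta$, $\nu$ and $(b_i)$.
3. If $\|\Sigma^{-1}\|/\tau\to0$, the limit is the classical one for Gaussian data with $\Sigma=I$. For example, when $\nu=0$, $\mathbb P(\tau\lambda_1>t)$ tends to $e^{-t/2-\sqrt t}$ for $\beta=1$ and to $e^{-t}$ for $\beta=2$.

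**Corollary 2.** Assume (H).

(a) Let $x$ be real and centred, and let $\Sigma$ have unit diagonal. Let $\widehat C$ be the Pearson correlation matrix of $n'=p+\nu+1$ observations $\mu+Lx_i$, computed with sample means and sample variances. Then Theorem 1 holds for the eigenvalues of $n'\widehat C$.

(b) Replace $x_i$ by $\rho_ix_i$, where the $\rho_i>0$ are i.i.d. with a fixed law, independent of the $x_i$, and $\omega=\mathbb E\rho_1^{-2}<\infty$. Then Theorem 1 holds for the numbers $\omega\lambda_j$. This includes multivariate Student distributions.

**Theorem 3.** Let $L=I$, and let $x$ have i.i.d. real coordinates with a fixed law of mean $0$ and variance $1$. Then the conclusions of Theorem 1 hold for this $L$, with no further moment assumption.

### Examples

The following real isotropic vectors satisfy (H).

- **Log-concave vectors.** Suppose $x$ has Poincaré constant at most $p^{1-\delta}$. Then (H3) is immediate. Also $\|f-\mathbb Ef\|_{L^q}\le Cq\,p^{(1-\delta)/2}$ for $1$-Lipschitz $f$, which gives (H1) and (H2) with $\delta/2$. Isotropic log-concave vectors have Poincaré constant $O(\log p)$ [16].
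- **Concentrated quadratic forms.** It suffices that $\|\langle x,Ax\rangle-\operatorname{tr}A\|_{L^q}\le C_qp^{1/2-\delta}\|A\|_{\rm HS}$. The usual assumption [13–15] has $p^{o(1)}$ in place of $p^{1/2-\delta}$.
- **Sparse vectors.** Rosenthal's inequality gives (H) for independent centred coordinates whose $q$-th absolute moments are at most $C_qp^{(1-\delta)(q/2-1)}$ for $q\ge2$.
- **Tensors.** Let $x=y\otimes z$, with independent factors satisfying (H) in dimensions $p_1,p_2\ge p^c$. Then (H1) is clear, and (H2) follows by conditioning on one factor. If the factors have variance constants $K_1,K_2$ in (H3), then $x$ has constant at most $p_2K_1+p_1K_2+K_1K_2$.

None of the three conditions can be deleted. In each example below the other two hold, but for $\nu=0$ the matrix $S$ is singular with probability bounded away from zero.

- (H1): $x=0$ with probability $1/p$, and otherwise $x$ is a rescaled Gaussian.
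- (H2): $x$ is uniform on $O(p^2)$ sign vectors with 4-wise independent coordinates [20]. Two samples then coincide with probability bounded below.
- (H3): $x$ is uniform on the union of the spheres of radius $\sqrt p$ in two orthogonal subspaces of dimension $p/2$.

### Previous work

For Gaussian data with $\Sigma=I$, the hard-edge laws are due to Edelman [2], Forrester [3] and Ramírez–Rider [4]; see also [5]. Correlated Gaussian data were treated in [1], by Hachem–Hardy–Najim [6] (complex case, spectrum of $\Sigma$ bounded above and below), and in [4] (finitely many spikes).

Tao and Vu [7] proved universality for $\Sigma=I$ and independent entries with a sufficiently high moment. Che and Lopatto [8] extended it to sparse entries, unequal variances and certain weakly correlated entries. For general $L$ and independent entries, Letwin and Polavarapu [9] identified the scale $1/\tau$. For symmetric subgaussian i.i.d. entries, Häggblom [10] found the asymptotics of $\mathbb P(\tau\lambda_1\le t)$ in the far tail $e^{-cp}\le t\le p^{-C}$.

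For log-concave columns, tail bounds for $\lambda_1$ go back to [11]. Local laws under concentration of quadratic forms were proved in [13, 14]. Soft-edge universality was proved by Bao and Xu [12] for unconditional log-concave vectors. Chen and Lyu [15] proved it under concentration of quadratic forms, excluding the regime $p/n\to1$.

To my knowledge, Theorem 1 is new already for log-concave columns with $\Sigma=I$, and also for i.i.d. signs with general $\Sigma$. Theorem 3 reduces the moment assumption of [7] to finite variance. Unlike [7], we obtain no rate of convergence.

### Method

We remove the samples one at a time and follow the projection of the law of $x$ onto their orthogonal complement. Each step contracts the traceless part of every moment tensor at almost the rate of a uniformly random projection. A bootstrap shows that the conditions needed for this contraction persist down to bounded dimension. The projected law therefore becomes Gaussian.

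We then recover the small eigenvalues from a few rows of the inverse matrix. This last idea, and the use of identity (4.1), come from Tao and Vu [7].

## 2. The flow of orthogonal complements

Put $\alpha=\delta/10$ and fix an integer $q\ge100/\alpha$. The constants $C,c,k_0$ may depend on $q$ and on the constants in (H), but not on $p$. We take $k_0$ and $p$ large.

In this section $\mathbb F^p$ is viewed as a real Euclidean space, so tensors, traces and symmetric operators are real. Subspaces and their dimensions are over $\mathbb F$. Let $X$ be a copy of $x$ independent of everything else. The symbols $\mathbb E_X$ and $\|\cdot\|_q$ refer to $X$ alone. Note that $\mathbb E\langle a,X\rangle^2=|a|^2/\beta$.

Let $V$ be a subspace of dimension $k$ with orthogonal projection $P$, and put $Z=|PX|^2/k$. Call $V$ **good** if:

- (a) $\|\langle a,X\rangle^2\|_q\le k^{1-4\alpha}$ for all unit $a\in V$;
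- (b) $\operatorname{Var}\langle PX,APX\rangle\le k^{1-3\alpha}\|A\|_{\rm HS}^2$ for all symmetric $A$ on $V$;
- (c) $\|Z-1\|_q\le k^{-\alpha}$.

By (H), $\mathbb F^p$ is good. For good $V$, Markov's inequality gives
$$\mathbb P(|Z-1|>1/2)\le Ck^{-100}.\tag{2.1}$$

### One step

Let $u=PX/|PX|$. If $PX=0$, let $u$ be an independent uniform unit vector in $V$; this extra randomness is counted as part of $X$. Let $Q$ be the orthogonal projection onto $\mathbb Fu$.

**Lemma 4.** Let $V$ be good and $k\ge k_0$. Define $D$ by $\mathbb EQ=(P+D)/k$. For traceless symmetric $A$ on $V$ and unit $a\in V$,
$$\|D\|\le k^{-\alpha/2},\tag{2.2}$$
$$\mathbb E\|QAQ\|_{\rm HS}^2\le Ck^{-1-3\alpha}\|A\|_{\rm HS}^2,\qquad \mathbb E|Qa|^4\le Ck^{-1-3\alpha},\tag{2.3}$$
$$\|\langle u,Du\rangle\|_q\le Ck^{-\alpha-6\alpha/q}.\tag{2.4}$$

*Proof.* We have $\mathbb EQ=\beta\,\mathbb Euu^T$ and $\mathbb E[Zuu^T]=P/(\beta k)$. Hence
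$$D=\beta k\,\mathbb E[(1-Z)uu^T].$$
For unit $a\in V$, the variable $h=\beta k\langle a,u\rangle^2$ satisfies $0\le h\le2k$ and $\mathbb Eh\le1+\|D\|$. By Hölder's inequality,
$$|\langle a,Da\rangle|\le\|1-Z\|_q\|h\|_{q/(q-1)}\le k^{-\alpha}(2k)^{1/q}(1+\|D\|).$$
This gives (2.2).

For traceless $A$, the variable $\langle PX,APX\rangle=kZ\langle u,Au\rangle$ is centred. Splitting according to whether $Z\ge1/2$, and using (b) and (2.1), we get
$$\mathbb E\langle u,Au\rangle^2\le5k^{-1-3\alpha}\|A\|_{\rm HS}^2.\tag{2.5}$$
For $\beta=1$ this is the first bound in (2.3). For $\beta=2$, put $v=(u+iu)/\sqrt2$. Then $2\langle u,A(iu)\rangle=\langle v,Av\rangle-\langle iv,A(iv)\rangle$, and $iu,v,iv$ all have the law of $u$. So (2.5) bounds all four entries of $QAQ$. The second bound in (2.3) follows by taking $A=aa^T-P/(\beta k)$.

Let $(u',Z')$ be an independent copy of $(u,Z)$. Let $\Psi$ be the integral operator with kernel
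$$\beta k\langle u,u'\rangle^2-1=\beta k\Big\langle uu^T-\frac P{\beta k},\ u'u'^T-\frac P{\beta k}\Big\rangle_{\rm HS}.$$
Its norm on $L^2$ is at most $10k^{-3\alpha}$, by (2.5). Its norm on $L^\infty$ is at most $3$, by (2.2). By the Riesz–Thorin theorem, its norm on $L^q$ is at most $Ck^{-6\alpha/q}$. Since $\mathbb EZ=1$, we have $\langle u,Du\rangle=\Psi(1-Z)$. Now (c) gives (2.4). ∎

### Contraction of traceless moments

Put $V_p=\mathbb F^p$. Given $V_j$, construct $Q_j$ as above, using $x_j$ in place of $X$. Let $V_{j-1}$ be the orthogonal complement of its range in $V_j$.

Then $\dim V_k=k$, and $V_k$ is independent of $x_1,\dots,x_k$. If $x_{k+1},\dots,x_p$ are linearly independent, $V_k$ is their orthogonal complement.

Write $P_k,Z_k,D_k$ for the objects attached to $V_k$. Write $\mathbb E_j$ for expectation over step $j$, given $V_j,\dots,V_p$. Let
$$\Omega_k=\{V_j\text{ is good for all }j>k\}.$$
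The event $\Omega_{j-1}$ is known before step $j$. Let $H_l(k)$ be the orthogonal projection of $\mathbb E_X(P_kX)^{\otimes l}$ onto the traceless symmetric $l$-tensors on $V_k$. Tensors carry the Euclidean norm.

**Lemma 5.** For every $l\ge1$ and $k_0\le k\le p$,
$$\mathbb E\big[\|H_l(k)\|^2;\Omega_k\big]\le C_l\,k^l\,p^{-5\alpha l}.$$

*Proof.* Among symmetric tensors on $V_j$, the orthogonal complement of the traceless ones consists of the symmetrizations of tensors $P_j\otimes T'$. The map $P_{j-1}^{\otimes l}$ sends these to tensors of the same form on $V_{j-1}$. So, writing $H=H_l(j)$, the tensor $H_l(j-1)$ is the traceless part of $P_{j-1}^{\otimes l}H$.

Let $Q^{(r)}$ denote $Q_j$ acting on the $r$-th factor. These are commuting projections, so Bonferroni's inequality gives
$$\|H_l(j-1)\|^2\le\Big\langle H,\prod_r(I-Q^{(r)})H\Big\rangle\le\|H\|^2-\sum_r\langle H,Q^{(r)}H\rangle+\sum_{r<r'}\|Q^{(r)}Q^{(r')}H\|^2.$$
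Every two-index slice of $H$ is a traceless symmetric matrix. If $V_j$ is good, (2.2) and (2.3) therefore yield
$$\mathbb E_j\|H_l(j-1)\|^2\le\big(1-l/j+C_lj^{-1-\alpha/2}\big)\|H_l(j)\|^2.$$
Iterating gives the bound $C_l(k/p)^l\|H_l(p)\|^2$. Finally, for an independent copy $X'$, (H1) and (H2) give
$$\|H_l(p)\|^2\le\mathbb E\langle X,X'\rangle^l\le C_l\,p^{l/2}p^{(1-\delta)l/2}=C_l\,p^{l-5\alpha l}.\qquad∎$$

The Gegenbauer formula for the traceless part of a tensor power gives, for unit $a\in V_k$,
$$\langle H_l(k),a^{\otimes l}\rangle=\sum_{0\le i\le l/2}c_{l,i}(k)\,\mathbb E_X\big[\langle a,X\rangle^{l-2i}Z_k^i\big],\tag{2.6}$$
where
$$c_{l,i}(k)=\frac{(-1)^i\,l!}{2^i\,i!\,(l-2i)!}\prod_{h=1}^i\frac{k}{\beta k+2l-2-2h}.$$
Here $c_{l,0}=1$. As $k\to\infty$, these coefficients tend to those of the monic Hermite polynomial $\mathrm{He}_l$ for $N(0,1/\beta)$. Taking $l=2q$ and applying Young's inequality to the terms with $i\ge1$, we obtain
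$$\mathbb E_X\langle a,X\rangle^{2q}\le2\|H_{2q}(k)\|+C\,\mathbb E_XZ_k^q.\tag{2.7}$$

### The subspaces stay good

We use two standard inequalities for martingale differences.

- **Burkholder [18].** For real $\zeta_j$ and $q\ge2$,
$$\mathbb E\Big|\sum\zeta_j\Big|^q\le C\,\mathbb E\Big(\sum\mathbb E_j\zeta_j^2\Big)^{q/2}+C\sum\mathbb E|\zeta_j|^q.$$
- **Matrix Freedman [17].** For symmetric $d\times d$ matrices $\xi_j$ with $\|\xi_j\|\le r$ and $\|\sum\mathbb E_j\xi_j^2\|\le\sigma^2$,
$$\mathbb P\Big(\lambda_{\max}\Big(\sum\xi_j\Big)\ge t\Big)\le d\exp\Big(-\frac{t^2/2}{\sigma^2+rt/3}\Big).$$

**Proposition 6.** For $k_0\le k\le p$ and deterministic unit vectors $a,a'$,
$$\mathbb P(\Omega_k^c)\le Ck^{-9},\tag{2.8}$$
$$\mathbb E\Big[\Big|\frac pk\,a^*P_ka'-a^*a'\Big|^2;\Omega_k\Big]\le Ck^{-\alpha}.\tag{2.9}$$

*Proof.* Let $k_0\le k<p$. For each of (a), (b), (c), we show that the probability that $\Omega_k$ holds and the condition fails for $V_k$ is at most $Ck^{-10}$. Summing over the first failure gives (2.8).

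**Condition (a).** On $\Omega_k$ we have $\|Z_k\|_q\le2\|Z_{k+1}\|_q\le4$. By Lemma 5 and Markov's inequality,
$$\mathbb P\big(\Omega_k,\ \|H_{2q}(k)\|>k^{q-5\alpha q+5}\big)\le Ck^{-10}.$$
On the rest of $\Omega_k$, (2.7) gives (a), since $\alpha q\ge100$.

**Condition (b).** Put $N=\min(p,k^2)$ and condition on $V_N,\dots,V_p$. Let $T$ be the covariance operator of $(P_NX)^{\otimes2}$. It acts on a space of real dimension at most $4k^4$. For $j\le N$, put
$$M_j=T^{1/2}(P_j\otimes P_j)T^{1/2},\qquad\Delta_j=T^{1/2}(Q_j\otimes P_j)T^{1/2}.$$
Condition (b) for $V_j$ says exactly that $\|M_j\|/j\le j^{-3\alpha}$. Since $P_{j-1}\otimes P_{j-1}\preceq P_{j-1}\otimes P_j$, we have $M_{j-1}\preceq M_j-\Delta_j$.

Suppose $V_j$ is good. By (2.2),
$$(1-j^{-\alpha/2})M_j/j\preceq\mathbb E_j\Delta_j\preceq2M_j/j.$$
By Cauchy–Schwarz, (a), and interpolation between $L^1$ and $L^q$,
$$\|\Delta_j\|\le\beta\sup_{a,a'}\mathbb E_X\langle a,X\rangle^2\langle a',X\rangle^2\le\beta j^{(1-4\alpha)q/(q-1)}\le2j^{1-7\alpha/2},$$
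where $a,a'$ range over unit vectors of $V_j$.

Set $\xi_j=(\mathbb E_j\Delta_j-\Delta_j)/(j-1)$ if $V_j$ is good, and $\xi_j=0$ otherwise. For good $V_j$,
$$\frac{M_{j-1}}{j-1}\preceq\Big(1+\frac{j^{-\alpha/2}}{j-1}\Big)\frac{M_j}j+\xi_j.$$
On $\Omega_k$ we have $\|M_N\|/N\le Ck^{-6\alpha}$, by (b) if $N=k^2$ and by (H3) if $N=p$. Summing over $j$ gives, on $\Omega_k$,
$$\|M_k\|/k\le Ck^{-7\alpha/2}+\lambda_{\max}\Big(\sum_{k<j\le N}\xi_j\Big).$$
The bounds above give $\|\xi_j\|\le Ck^{-7\alpha/2}$. Using $\Delta_j^2\preceq\|\Delta_j\|\Delta_j$, they also give
$$\sum_j\|\mathbb E_j\xi_j^2\|\le C\sum_{j>k}j^{-1-13\alpha/2}\le Ck^{-13\alpha/2}.$$
Freedman's inequality with $t=k^{-3\alpha}/2$ bounds the failure probability by $4k^4\exp(-ck^{\alpha/2})$.

**Condition (c).** Fix a vector $y$. Put $z_j=|P_jy|^2/j$ and $d_j=\langle\hat y_j,D_j\hat y_j\rangle$, where $\hat y_j=P_jy/|P_jy|$, or $\hat y_j=0$ if $P_jy=0$. Since $\mathbb E_j|Q_jy|^2=(1+d_j)z_j$,
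$$z_{j-1}=\Big(1-\frac{d_j}{j-1}\Big)z_j-\frac{|Q_jy|^2-\mathbb E_j|Q_jy|^2}{j-1}.\tag{2.10}$$
Let $\Lambda_k=\prod_{j>k}(1-d_j/(j-1))$. On $\Omega_k$, (2.2) gives
$$|\Lambda_k-1|\le C\sum_{j>k}|d_j|/j\le Ck^{-\alpha/2}\le1/2.\tag{2.11}$$
Define martingale differences by
$$\zeta_j=-\frac{|Q_jy|^2-\mathbb E_j|Q_jy|^2}{(j-1)\Lambda_{j-1}}\quad\text{on }\Omega_{j-1},$$
and $\zeta_j=0$ elsewhere. Then (2.10) gives
$$z_k=\Lambda_k\Big(z_p+\sum_{j>k}\zeta_j\Big)\quad\text{on }\Omega_k,\tag{2.12}$$
and (2.3) gives
$$\mathbb E_j\zeta_j^2\le Cj^{-1-3\alpha}z_j^2\,1_{\Omega_{j-1}}.\tag{2.13}$$

Now take $y=X$, so that $z_j=Z_j$, and average over both $X$ and the flow. Since $Q_j$ is independent of $X$, condition (a) for $V_j$ gives $\mathbb E|\zeta_j|^q\le Cj^{-4\alpha q}$. By (2.13) and condition (c) for $V_j$, the $L^{q/2}$ norm of $\sum_{j>k}\mathbb E_j\zeta_j^2$ is at most $Ck^{-3\alpha}$. Burkholder's inequality yields
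$$\mathbb E\Big|\sum_{j>k}\zeta_j\Big|^q\le Ck^{-3\alpha q/2}.$$
Hence $\|\sum_{j>k}\zeta_j\|_q\le k^{-5\alpha/4}$ outside an event of probability $Ck^{-\alpha q/4}\le Ck^{-10}$.

On $\Omega_k$, (2.4) and (2.11) give $\|\Lambda_k-1\|_q\le Ck^{-\alpha-6\alpha/q}$. So, outside that event, (2.12) and (H1) give
$$\|Z_k-1\|_q\le C\big(k^{-\alpha-6\alpha/q}+p^{-10\alpha}+k^{-5\alpha/4}\big)\le k^{-\alpha}.$$
This completes the proof of (2.8).

**Proof of (2.9).** Take $y=\sqrt p\,a$, so that $z_p=1$. For good $V_j$, (2.10) and Lemma 4 give
$$\mathbb E_jz_{j-1}^2\le(1+Cj^{-1-\alpha/2})z_j^2.$$
Thus $\mathbb E[z_j^2;\Omega_j]\le C$ for all $j\ge k_0$. Then (2.11)–(2.13) give $\mathbb E[(z_k-1)^2;\Omega_k]\le Ck^{-\alpha}$. Polarization gives (2.9). ∎

## 3. The projected law is Gaussian

Let $B=B_p$ be deterministic and positive semidefinite, with trace one. Assume that its decreasing eigenvalues satisfy $b_i(p)\to b_i$. Since $b_i(p)\le1/i$, the convergence also holds in $\ell^2$. For independent standard Gaussian vectors $g_i\in\mathbb F^s$, put
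$$\Gamma_s=I+\sum_{i\ge1}b_i(g_ig_i^*-I).$$

**Proposition 7.** Fix $s$, and let $U:\mathbb F^s\to V_s$ be a uniformly random linear isometry. As $p\to\infty$:

1. the conditional law of $U^*X$ given $U$ converges weakly, in probability, to the standard Gaussian law;
2. $x_1,\dots,x_p$ are linearly independent with probability tending to one;
3. $pU^*BU$ converges in law to $\Gamma_s$.

In particular, the distance from $x_1$ to the span of $x_2,\dots,x_p$ converges in law to the modulus of a standard Gaussian.

*Proof.* (1) Take $k=\lceil\log p\rceil$. By (2.8) and Lemma 5, $\|Z_k-1\|_q\to0$ and $\|H_l(k)\|\to0$ in probability, for every $l\ge1$. By (2.7), $\sup_a\mathbb E_X\langle a,X\rangle^{2q}$ is bounded in probability, where $a$ ranges over unit vectors of $V_k$.

For $l\le q$, Cauchy–Schwarz now allows us to replace $Z_k^i$ by $1$ in (2.6). Hence
$$\sup_a\big|\mathbb E_X\mathrm{He}_l(\langle a,X\rangle)\big|\to0\quad\text{in probability},\qquad1\le l\le q.$$
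The flow does not depend on $q$, and $q$ can be arbitrarily large. So this holds for all $l\ge1$. Since $V_s\subset V_k$, polarization shows that all conditional moments of $U^*X$ converge in probability to the Gaussian moments. The method of moments proves (1).

(2) By (2.1) and (2.8), the probability that $P_jx_j=0$ for some $j>s$ is at most $Cs^{-9}$. By (1), the square matrix $U^*[x_1,\dots,x_s]$ is invertible with probability tending to one. Now let $s\to\infty$.

(3) Fix a large $k>s$ and a uniformly random isometry $U_k:\mathbb F^k\to V_k$. Put $K=(p/k)U_k^*BU_k$. Its decreasing eigenvalues $\kappa_i$, padded with zeros, are those of $(p/k)B^{1/2}P_kB^{1/2}$. Apply (2.9) in an eigenbasis of $B$ and use the Hoffman–Wielandt inequality. This gives
$$\mathbb E\Big[\sum_i(\kappa_i-b_i(p))^2+(\operatorname{tr}K-1)^2;\Omega_k\Big]\le Ck^{-\alpha}.\tag{3.1}$$

We have $pU^*BU=kO^*KO$, where $O=U_k^*U$. With probability tending to one, $O$ is a uniform orthonormal frame for the orthogonal complement of $U_k^*x_{s+1},\dots,U_k^*x_k$. By (1) in dimension $k$, its conditional law given $U_k$ tends to that of $G(G^*G)^{-1/2}$, where $G$ is a $k\times s$ Gaussian matrix.

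As $k\to\infty$, $G^*G/k\to I$. Given $K$, the matrix $G^*KG$ has the law of $\sum\kappa_ig_ig_i^*$, and
$$\mathbb E_g\Big\|\sum_i\kappa_ig_ig_i^*-\Gamma_s\Big\|_{\rm HS}^2\le C_s\Big(\sum_i(\kappa_i-b_i)^2+(\operatorname{tr}K-1)^2\Big).$$
Let $p\to\infty$ and then $k\to\infty$, using (2.8) and (3.1). ∎

## 4. A few rows determine the inverse

We work on the event that $x_1,\dots,x_p$ are linearly independent. Let $r_1,\dots,r_p$ be the dual basis, so that $\sum_jr_jx_j^*=I$. For $W_0=\sum_{i\le p}x_ix_i^*$, we have $W_0^{-1}=\sum_ir_ir_i^*$.

For $k<i\le p$, let $\pi_i$ project onto the orthogonal complement of $\{x_j:k<j\le p,\ j\ne i\}$, and put $v_i=\pi_ix_i$. Expanding $v_i$ in the dual basis gives
$$|v_i|^2r_i=v_i-\sum_{l\le k}(x_l^*v_i)\,r_l.\tag{4.1}$$

Let $R$ be a matrix with $p$ rows, independent of $x_1,\dots,x_p$ and of the flow, with $\mathbb E\|R\|_{\rm HS}^2\le C$. Put
$$m_i=R^*r_i,\qquad F_N=\frac pN\sum_{i\le N}m_im_i^*,\qquad t_N=\operatorname{tr}F_N.$$
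Thus $F_p=R^*W_0^{-1}R$. Call a quantity **negligible** if it tends to zero in probability when first $p\to\infty$ and then $s\to\infty$.

**Proposition 8.** The sequence $t_p$ is tight, $\max_i|m_i|\to0$ in probability, and $\|F_p-F_s\|_{\rm HS}$ is negligible.

*Proof.* **Step 1: no row dominates.** Put
$$w_N=\frac pN\max_{i\le N}|m_i|^2,\qquad c_N=\frac pN\|P_NR\|_{\rm HS}^2,\qquad t^*=\max_Nt_N.$$
Fix $k$, an index $i>k$, and $l\in\{1,\dots,k,i\}$. Exchanging $x_i$ and $x_{k+1}$ turns $\pi_i$ into $P_{k+1}$. By (2.1) and (2.8), the bound
$$\tfrac12(k+1)\le|\pi_ix_l|^2\le\tfrac32(k+1)\tag{4.2}$$
fails, on the event of linear independence, with probability at most $Ck^{-9}$. There are at most $(k+1)^5$ such pairs with $i<(k+1)^4$. So, outside an event of probability $Cs^{-3/4}$, (4.2) holds for all these pairs and all $k\ge\lfloor s^{1/4}\rfloor$.

Let $N>s$ and $k=\lfloor N^{1/4}\rfloor$. For $k<i\le N$ we have $v_i\in V_N$. Then (4.1) and (4.2) give
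$$|m_i|\le\sqrt{2/k}\,\|P_NR\|_{\rm HS}+\sqrt3\sum_{l\le k}|m_l|.$$
This bound is trivial for $i\le k$. By Cauchy–Schwarz,
$$w_N\le\frac{4c_N}k+\frac{6k^2}N\,t_k\le CN^{-1/4}(c_N+t^*).\tag{4.3}$$

**Step 2: sampling.** Condition on $R$ and on the unordered set $\{x_1,\dots,x_p\}$. The ordering is then uniform, and $F_p$ is fixed. As $N$ decreases, $F_N$ and $t_N$ are martingales, with
$$F_{N-1}-F_N=\frac{F_N-p\,m_Nm_N^*}{N-1}.$$
The increments of both have conditional second moment at most
$$\frac{p^2}{N(N-1)^2}\sum_{i\le N}|m_i|^4\le\frac{4w_Nt_N}N.$$
By (4.3), the martingale $(F_N,t_N)/(1+t_p)$, run from $N=p$ to $N=s$, has predictable quadratic variation at most
$$C\,\frac{t^*}{1+t_p}\sum_{N>s}N^{-5/4}\Big(c_N+\frac{t^*}{1+t_p}\Big).$$
This quantity is negligible. Indeed, Doob's inequality gives $\mathbb P(t^*>ht_p)\le1/h$. Also (2.9) gives $\mathbb E[c_N;\Omega_s]\le C$ for $N>s$, and $\mathbb P(\Omega_s^c)\le Cs^{-9}$.

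Stop the martingale just before its predictable variation exceeds a small level, and apply Chebyshev's inequality. It follows that
$$\frac{\|F_s-F_p\|_{\rm HS}+|t_s-t_p|}{1+t_p}\quad\text{is negligible.}\tag{4.4}$$

**Step 3: tightness.** Put $Y=U^*[x_1,\dots,x_s]$. The vectors $r_1,\dots,r_s$ lie in $V_s$, where they are dual to $P_sx_1,\dots,P_sx_s$. Hence
$$F_s=\frac ps\,R^*U(YY^*)^{-1}U^*R.\tag{4.5}$$
So $t_s\le c_s\|Y^{-1}\|^2$. For fixed large $s$, this is tight on $\Omega_s$, by (2.9) and Proposition 7. By (4.4), $t_p\le1+2t_s$ with probability close to one. Thus $t_p$ is tight. The other two claims now follow from (4.4) and from (4.3) with $N=p$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proposition 9.** Let $B$ be as in Section 3. The $m$ largest eigenvalues of $B^{1/2}W^{-1}B^{1/2}$ converge jointly in law. The limit depends only on $\beta$, $\nu$ and $(b_i)$.

*Proof.* Apply Proposition 8 with
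$$R=\big[B^{1/2},\ p^{-1/2}x_{p+1},\dots,p^{-1/2}x_n\big].$$
Split each $F_N$ into blocks of sizes $p$ and $\nu$. Woodbury's identity gives
$$B^{1/2}W^{-1}B^{1/2}=F_p^{11}-F_p^{12}\big(F_p^{22}+p^{-1}I\big)^{-1}F_p^{21}.\tag{5.1}$$
For $s>\nu$, define
$$\Phi_s=F_s^{11}-F_s^{12}(F_s^{22})^{-1}F_s^{21}.$$
When $\nu=0$, the subtracted terms are absent.

Put $Y'=U^*[x_{p+1},\dots,x_n]$, $A=(YY^*)^{-1}$ and $\Gamma=pU^*BU$. By (4.5), $F_s^{22}=Y'^*AY'/s$, and the nonzero eigenvalues of $\Phi_s$ are those of
$$\frac1s\,\Gamma^{1/2}\big[A-AY'(Y'^*AY')^{-1}Y'^*A\big]\Gamma^{1/2}.\tag{5.2}$$
Given $U$, the columns of $Y$ and $Y'$ are independent copies of $U^*X$. By Proposition 7, $(Y,Y',\Gamma)$ converges in law to an independent triple $(G,G',\Gamma_s)$, where $G$ and $G'$ are standard Gaussian matrices. So for fixed $s$, the $m$ largest eigenvalues of $\Phi_s$ have a limit law $\mathcal L_s$. It depends only on $s,\beta,\nu$ and $(b_i)$.

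By rotation invariance and the Schur complement formula, the limit of $(F_s^{22})^{-1}$ has the law of
$$(G'^*G'/s)^{-1/2}\,\mathcal W\,(G'^*G'/s)^{-1/2}.$$
Here $\mathcal W$ is an independent $\nu\times\nu$ Wishart matrix with $\nu$ degrees of freedom. These laws are tight as $s\to\infty$. Proposition 8 therefore shows that the norm of the difference between (5.1) and $\Phi_s$ is negligible.

Let $\mathcal M_p$ be the law of the $m$ largest eigenvalues of (5.1). By Weyl's inequality,
$$\lim_{s\to\infty}\limsup_{p\to\infty}d(\mathcal M_p,\mathcal L_s)=0$$
in the Prokhorov metric. So $(\mathcal L_s)$ is Cauchy, and $\mathcal M_p$ converges to its limit. ∎

**Proof of Theorem 1.** Take $B=(L^*L)^{-1}/\tau$. It has eigenvalues $b_i(p)$, and $S^{-1}/\tau$ has the same spectrum as $B^{1/2}W^{-1}B^{1/2}$. This proves part 2.

Part 3 is the case where all $b_i$ vanish. That case includes Gaussian data with $\Sigma=I$, and the displayed formulas are Edelman's [2].

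For part 1, consider any sequence of matrices $L$, and pass to a subsequence along which every $b_i(p)$ converges. Then $(\tau\lambda_1)^{-1}$ has the same limit law for $x$ as for Gaussian data. By Pólya's theorem, it suffices to show that this law has no atoms. We may assume that the data are Gaussian.

Put $\gamma=\beta(\nu+1)/2-1$. Shifting the variable in the Wishart density gives
$$e(t):=\mathbb P(\tau\lambda_1>t)=c\,e^{-\beta t/2}\int_{M\succ0}\det(M+tI/\tau)^\gamma\,e^{-\beta\operatorname{tr}(\Sigma^{-1}M)/2}\,dM.$$
If $\gamma\ge0$, then $e(t+h)\ge e^{-\beta h/2}e(t)$ for $h\ge0$, so $e$ is $1$-Lipschitz. Otherwise $\gamma=-1/2$. Then $e$ is a mixture of log-convex functions, hence convex, and $|e'(t)|\le1/t$. In both cases the limit has no atom in $(0,\infty)$.

It remains to exclude an atom at zero. Let $v$ be a unit eigenvector for $\lambda_{\min}(W)$, chosen with uniform sign or phase. Then
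$$(\tau\lambda_1)^{-1}\ge\frac{v^*Bv}{\lambda_{\min}(W)}.$$
The sequence $p\lambda_{\min}(W)$ is tight [4]. Also, $v$ has the law of $g/|g|$ for a standard Gaussian vector $g$. By convexity, $\mathbb E(g^*Bg)^{-1/4}\le C$. Hence $\tau\lambda_1$ is tight. ∎

**Proof of Corollary 2.** In both cases it suffices to identify the limits in part 2, since parts 1 and 3 then follow as above.

(a) The vector $\tilde x=(1,x)\in\mathbb R^{p+1}$ satisfies $\mathbb E\tilde x\tilde x^T=I$ and (H). The lower right block of $(\sum_{i\le n'}\tilde x_i\tilde x_i^T)^{-1}$ is the inverse of
$$W_c=\sum_{i\le n'}(x_i-\bar x)(x_i-\bar x)^T.$$
Proposition 9, applied with $0\oplus B$, proves the claim for $LW_cL^T$.

Each row $a$ of $L$ is a unit vector. By Rosenthal's inequality, (H2) and (H3), for large $q$ the variables
$$\frac1{n'}\sum_i\langle a,x_i\rangle^2-1\qquad\text{and}\qquad\langle a,\bar x\rangle$$
have $L^q$ norm at most $C_qp^{-\delta/2}$. By a union bound over the $p$ rows, the sample variances tend to $1$ uniformly, in probability. Normalizing by them multiplies each eigenvalue by $1+o(1)$.

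(b) The matrix $F_p$ is replaced by $\sum_{i\le p}\rho_i^{-2}m_im_i^*$. By Proposition 8, $\sum|m_i|^2$ is tight and $\sum|m_i|^4\to0$ in probability. Truncating $\rho_i^{-2}$ and using Chebyshev's inequality, we see that this matrix differs from $\omega F_p$ by $o(1)$ in Hilbert–Schmidt norm, in probability.

In (5.1), the term $p^{-1}I$ becomes $p^{-1}\operatorname{diag}(\rho_{p+1}^{-2},\dots,\rho_n^{-2})$, which also tends to zero. So $\Phi_s$ is replaced by $\omega\Phi_s$ in the proof of Proposition 9. ∎

## 6. Finite variance: proof of Theorem 3

Now $B=I/p$, so $pU^*BU=I=\Gamma_s$. Section 5 used (H) for Theorem 1 only through Propositions 7 and 8. We prove their remaining conclusions directly.

We use the distance theorem of Fernandez [19, Theorem 1.1], which extends results of Rudelson–Vershynin and Livshyts. In our setting it gives the following. For fixed $d$, large $p$ and all $\varepsilon\ge0$,
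$$\mathbb P\big(\operatorname{dist}(x_1,\operatorname{span}(x_{d+1},\dots,x_p))\le\varepsilon\big)\le C_d\,\varepsilon^d+e^{-cp}.\tag{6.1}$$
Its anti-concentration assumption holds after multiplying the entries by a constant. Taking $d=1$ and $\varepsilon=0$, a union bound shows that $x_1,\dots,x_p$ are linearly independent with probability tending to one.

**Sampling.** Take $R$ as in Proposition 9, and use (4.1) with $k=2$. Put $\theta_i=v_i/|v_i|$ and $J=\{1,2,p+1,\dots,n\}$. For $i\ge3$,
$$\sqrt p\,|m_i|\le K\eta_i,$$
where
$$K=1+\sqrt p\,(|m_1|+|m_2|),\qquad\eta_i=\frac{1+\sum_{l\in J}|\langle\theta_i,x_l\rangle|}{|v_i|}.$$
By (6.1) with $d=1$, $|r_1|$ and $|r_2|$ are tight, and hence so is $K$. By (6.1) with $d=3$, all $|v_i|\ge1/p$ with probability tending to one. The same bound shows that $|v_i|^{-2}1_{\{|v_i|\ge1/p\}}$ is bounded in $L^{5/4}$.

The variables $\langle\theta,x\rangle^2$ are uniformly integrable over all $p$ and all unit $\theta$. To see this, split each coordinate into a centred bounded part and a centred part of small variance. Since $v_i$ is independent of $(x_l)_{l\in J}$, the variables $\eta_i^21_{\{|v_i|\ge1/p\}}$ are uniformly integrable too. Consequently
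$$T_M:=\sum_i|m_i|^2\,1_{\{p|m_i|^2>M\}}\to0$$
in probability, as $p\to\infty$ and then $M\to\infty$. In particular, $t_p$ is tight and $\max_i|m_i|\to0$ in probability.

Condition on $R$ and on the unordered sample. The terms with $p|m_i|^2\le M$ contribute to $F_s-F_p$ a matrix whose mean squared Hilbert–Schmidt norm is at most $M^2/s$. The other terms contribute trace $T_M$ to $F_p$, and expected trace $T_M$ to $F_s$. So $\|F_s-F_p\|_{\rm HS}$ is negligible. This proves the conclusions of Proposition 8.

**Gaussian marginals.** The vector $r_1$ spans the kernel of $[x_2,\dots,x_p]^T$. This matrix has i.i.d. columns $x'_1,\dots,x'_p\in\mathbb R^{p-1}$. Let $r'_1,\dots,r'_{p-1}$ be dual to the first $p-1$ of them. Then $r_1$ is proportional to
$$w=\big(\langle r'_1,x'_p\rangle,\dots,\langle r'_{p-1},x'_p\rangle,-1\big).$$
The preceding argument, in dimension $p-1$ and with $\nu=1$, gives $\|w\|_\infty/\sqrt p\to0$ in probability.

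For $i<p$, let $H_i$ be the hyperplane spanned by $\{x'_j:j<p,\ j\ne i\}$. Then
$$|w_i|=\frac{\operatorname{dist}(x'_p,H_i)}{\operatorname{dist}(x'_i,H_i)}.$$
Apply (6.1) to the numerator and Chebyshev's inequality to the denominator. This gives $\mathbb P(|w_i|\le\varepsilon^2)\le C\varepsilon+o(1)$. By Markov's inequality, at least half of the $|w_i|$ exceed $\varepsilon^2$ with probability at least $1-C\varepsilon-o(1)$. Thus $\sqrt p/|w|$ is tight, and $\|w\|_\infty/|w|\to0$ in probability.

Since $|r_1|$ is tight, $\|r_1\|_\infty\to0$ in probability. By symmetry, the same holds for $r_2,\dots,r_s$. Finally,
$$U=\sum_{i\le s}r_i\,(x_i^TU),\qquad\mathbb E|x_i^TU|^2=s.$$
So the largest entry of $U$ in absolute value tends to zero in probability. Lindeberg's central limit theorem, applied conditionally on $U$, gives Proposition 7(1). The argument of Section 5 now proves Theorem 3. ∎

## References

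1. T. Wirtz, T. Guhr, *Distribution of the smallest eigenvalue in complex and real correlated Wishart ensembles*, J. Phys. A 47 (2014); arXiv:1310.2467.
2. A. Edelman, *Eigenvalues and condition numbers of random matrices*, SIAM J. Matrix Anal. Appl. 9 (1988).
3. P. J. Forrester, *The spectrum edge of random matrix ensembles*, Nuclear Phys. B 402 (1993).
4. J. Ramírez, B. Rider, *Diffusion at the random matrix hard edge*, Comm. Math. Phys. 288 (2009); *Spiking the random matrix hard edge*, Probab. Theory Related Fields 169 (2017).
5. G. Akemann, T. Guhr, M. Kieburg, R. Wegner, T. Wirtz, *Completing the picture for the smallest eigenvalue of real Wishart matrices*, Phys. Rev. Lett. 113 (2014).
6. W. Hachem, A. Hardy, J. Najim, *Large complex correlated Wishart matrices: fluctuations and asymptotic independence at the edges*, Ann. Probab. 44 (2016).
7. T. Tao, V. Vu, *Random matrices: the distribution of the smallest singular values*, Geom. Funct. Anal. 20 (2010).
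8. Z. Che, P. Lopatto, *Universality of the least singular value for sparse random matrices*, arXiv:1711.00580.
9. B. Letwin, A. R. Polavarapu, *On the smallest singular value of the product of random and deterministic matrices*, arXiv:2607.06785.
10. C. E. Häggblom, *Ultra-hard-edge universality under deterministic preconditioning*, arXiv:2610.31143.
11. R. Adamczak, O. Guédon, A. Litvak, A. Pajor, N. Tomczak-Jaegermann, *Smallest singular value of random matrices with independent columns*, C. R. Math. Acad. Sci. Paris 346 (2008).
12. Z. Bao, X. Xu, *Extreme eigenvalues of log-concave ensemble*, arXiv:2212.11634.
13. Z. Fan, R. Ma, E. Paquette, Z. Wang, *Anisotropic local law for non-separable sample covariance matrices*, arXiv:2602.17960.
14. R. Ma, T. Misiakiewicz, *The anisotropic local law for sample covariance matrices under quadratic-form concentration*, arXiv:2609.09440.
15. G. Chen, X. Lyu, *Tracy–Widom law for sample covariance matrices under quadratic form concentration*, arXiv:2610.41416.
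16. B. Klartag, *Logarithmic bounds for isoperimetry and slices of convex sets*, Ars Inven. Anal. (2023).
17. J. A. Tropp, *Freedman's inequality for matrix martingales*, Electron. Commun. Probab. 16 (2011).
18. D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).
19. M. Fernandez V, *A distance theorem for inhomogenous random rectangular matrices*, arXiv:2408.06309.
20. N. Alon, L. Babai, A. Itai, *A fast and simple randomized parallel algorithm for the maximal independent set problem*, J. Algorithms 7 (1986).
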